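\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DontPrintSemicolon
\SetArgSty{textnormal}

\title{Tight Bounds for Dynamic Union Volume Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{dynamic union volume estimation}, a collection of objects in $\R^d$ undergoes up to $n$ insertions and deletions, and the task is to $(1\pm\eps)$-approximate the volume of its union. Objects are accessed through volume, sampling, and membership oracles. Bhore, Bringmann, Chan, and Wang [SoCG'26] solved the problem with high probability in amortized expected update time $O(\log^5(n/\eps)/\eps^2)$.

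Let $\delta$ be the failure probability of a query, and let $k=\eps^{-2}\ln(1/\delta)$. We prove:
\begin{enumerate}
\item an upper bound of $O(k\log n)$ on the amortized expected update time, with constant query time; this is $O(\log^2(n)/\eps^2)$ for high success probability;
\item an unconditional lower bound of $\Omega(k\log(2+n/k))$, so the optimal time is $\Theta(k\log n)$ whenever $k\le n^{1-\Omega(1)}$;
\item a lower bound of $\Omega(n^{1/4})$ without amortization, even for constant $\eps$ and $\delta$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Many approximate counting problems, such as DNF counting and Klee's measure problem, ask for the volume of a union of simple sets. The \emph{oracle model} of Karp and Luby~\cite{KL85} treats them all at once. An object is a measurable set $X\subset\R^d$ that answers three kinds of calls in unit time: report $\vol(X)$, return a uniformly random point of $X$, and decide whether a given point lies in $X$. Karp, Luby, and Madras~\cite{KLM89} showed how to $(1\pm\eps)$-approximate the volume of a union of $n$ objects with probability $1-\delta$ in time $O(nk)$, where throughout this paper
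\[ k:=\eps^{-2}\ln(1/\delta). \]
For constant $\delta$ this is optimal, by a theorem of Bringmann, Larsen, Nusser, Rotenberg, and Wang~\cite{BLNRW25}.

Dynamic algorithms came much later. Meel, Vinodchandran, and Chakraborty~\cite{MVC21} handled insertions. Bhore, Bringmann, Chan, and Wang~\cite{BBCW26} gave the first algorithm with polylogarithmic update time that also handles deletions. It is correct with high probability, and it has amortized expected update time $O(\log^5(n/\eps)/\eps^2)$, query time $O(\log^4(n)/\eps^2)$, and space $O(n+\log^4(n)/\eps^2)$. To our knowledge these are the best published bounds. Other recent work treats inexact oracles without deletions~\cite{BBBCCS26} and exact dynamic algorithms for boxes~\cite{BSXYZ26}.

The only lower bound we know of for the dynamic problem is the one inherited from the static problem, $\Omega(1/\eps^2)$ per operation. This leaves two questions.

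\begin{quote}\centering
\emph{Q1: What is the optimal update time? Can it match the static cost of $O(k)$ per object?}
\end{quote}
\begin{quote}\centering
\emph{Q2: Is polylogarithmic update time possible without amortization?}
\end{quote}

\section{Our Contributions}

We use the setting of~\cite{BBCW26}. A multiset of objects starts empty and receives at most $n$ operations, which are fixed in advance. An operation is an insertion, a deletion, or a query. Updates supply a pointer to the oracle of the object, and pointers may be stored. An \emph{$(\eps,\delta)$-algorithm} answers each query with a $(1\pm\eps)$-approximation to the volume of the current union with probability at least $1-\delta$.

\subsection{Dynamic algorithm}

\begin{theorem}[Section~\ref{sec:algo}]\label{thm:upper}
For all $\eps\in(0,\frac12]$ and $\delta\in(0,\frac13]$ there is an $(\eps,\delta)$-algorithm with amortized expected update time $O(k\log n)$, query time $O(1)$, and space $O(n+k\log^2 n)$.
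\end{theorem}

For $\delta=n^{-\Theta(1)}$ the update time is $O(\log^2(n)/\eps^2)$ and the space is $O(n+\log^3(n)/\eps^2)$. Thus all three bounds of~\cite{BBCW26} improve. The volumes of the objects may be arbitrary.

\subsection{Lower bound for amortized time}

\begin{theorem}[Section~\ref{sec:lower}]\label{thm:lower}
Let $\eps\in(0,\frac1{24}]$ and $\delta\in(0,\frac13]$. For every $(\eps,\delta)$-algorithm there is a sequence of at most $n$ operations on which it makes $\Omega(nk\log(2+n/k))$ oracle calls in expectation.
\end{theorem}

The objects in the hard sequence are finite unions of intervals in $\R$, each of volume one. All insertions precede all deletions, and there are only $O(\log n)$ queries. The algorithm may use unlimited space and computation, test arbitrary points, and access deleted objects. The two theorems together answer Q1.

\begin{corollary}
Fix $\gamma>0$. If $\eps\le\frac1{24}$, $\delta\le\frac13$, and $k\le n^{1-\gamma}$, then the optimal amortized expected time per operation is $\Theta(\eps^{-2}\log(1/\delta)\log n)$.
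\end{corollary}

In particular, for $\eps\ge n^{-0.49}$ the answer is $\Theta(\log(n)/\eps^2)$ for constant success probability and $\Theta(\log^2(n)/\eps^2)$ for high success probability. We do not determine the exact answer for $k\ge n^{1-o(1)}$. There every algorithm needs time $n^{1-o(1)}$ per operation, and our bounds differ by a factor of $O(\log n)$.

\subsection{Lower bound for worst-case time}

The answer to Q2 is negative, even if the time of each operation is only bounded in expectation.

\begin{theorem}[Section~\ref{sec:worst}]\label{thm:worst}
For every $(\frac1{10},\frac13)$-algorithm there is a sequence of at most $n$ operations in which some fixed operation makes $\Omega(n^{1/4})$ oracle calls in expectation.
\end{theorem}

\section{Technical Overview}

\subsection{Dynamic algorithm}

We build on the framework of~\cite{BBCW26}, which is a variant of the logarithmic method~\cite{BS80}. The objects are split into $O(\log n)$ blocks, and each block keeps a sample of its own union. Each sample point counts the objects containing it, both in its own block and in younger blocks. A block of size $2^i$ pays $O(2^i)$ per sample point, and it needs $\Theta(k)$ new points whenever deletions halve its volume. There are $\log n$ block sizes and up to $\Theta(\log n)$ halvings, so even a careful implementation appears to cost $k\log^2 n$ per update.

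Two changes turn this product of logarithms into a sum. First, a block of size $2^i$ is formed only when its objects are about $2^i$ updates old. Second, a block stops refining its sample when an older block has much larger volume. Suppose now that a large block starts with volume $v$. Its objects were present throughout the waiting period. Hence the small blocks that came and went in that period never refined much below $v$, while the large block will refine only below $v$. After a rescaling, the volume ranges paid for by different block sizes are disjoint, and the costs telescope.

\subsection{Lower bounds}

We hide $L\approx\log(n/k)$ groups among $\Theta(n)$ nearly identical objects. Group $j$ covers a private region of volume about $4^j$, and each point of this region lies in one or two members of the group. The groups are deleted in order of decreasing volume, so each one dominates the union at some query. To answer that query, an algorithm must estimate the doubly covered fraction, which requires searching for the second owner of $\Omega(k)$ private points. If the groups were known, a search would cost $n/L$ calls, and the total would be only $nk$. We show that the groups remain hidden, so that a search costs $\Omega(n)$ calls. For the worst-case bound we use many small groups and delete all but a random one.

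\section{Preliminaries}

\subsection{Technical setup}

We assume $n\ge16$, and we write $[n]=\{1,\dots,n\}$ and $\ln^+z=\ln\max(1,z)$. A point, pointer, or real number occupies one word. Arithmetic, rounding, logarithms, and uniform random numbers take unit time. Objects have finite volume, and those of volume zero are ignored. An object is \emph{live} from its insertion until its deletion. Copies of the same pointer are treated as different objects; a search tree finds a live copy in time $O(\log n)$ upon deletion.

\subsection{Reduction of volume range}

The overlapping volume classes in the next proof come from~\cite{BBCW26}. We add a rule that keeps samples for only $O(\log n)$ classes, and a correction that removes $\eps$ from the volume range.

\begin{lemma}\label{lem:range}
Suppose that for all $\eps,\delta$, objects with volumes in $[1,n^4]$ admit an $(\eps,\delta)$-algorithm with constant query time that processes any $T\le n$ updates in expected time $O(Tk\log n)$ and space $O(T+k\log n)$. Then Theorem~\ref{thm:upper} holds.
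\end{lemma}

\begin{proof}
For $l\in\mathbb Z$, class $l$ consists of the live objects with volume in $(n^{2l-4},n^{2l}]$. Every object lies in two classes. For a non-empty class $l$, let $I_l$ count the insertions into it since it was last empty, and call $\lfloor\log_2 I_l\rfloor$ its \emph{rank}. A class is \emph{served} if it is one of the two highest non-empty classes of its rank. Lists and search trees maintain this information in time $O(\log n)$ per update.

Each served class runs a copy of the given algorithm with parameters $\eps/3$ and $\delta/2$, measuring volume in units of $n^{2l-4}$. When a class becomes served, we start a new copy and insert the objects of the class. When it ceases to be served, we discard the copy.

The served classes of rank $j$ change only when some class enters or leaves rank $j$. Such an event starts at most one copy, with fewer than $2^{j+1}$ objects. A class that receives $I$ insertions before it becomes empty again enters and leaves each rank $j\le\log_2 I$ at most once. It therefore causes at most $8I$ additional insertions. So $T$ updates lead to $O(T)$ updates of copies, and these do not depend on any random choices. The copy for class $l$ has received at most $\min(n,2I_l)$ updates, and $O(\log n)$ copies exist at a time. This gives the time and space bounds.

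After each update we compute and store an estimate of the union volume $V$. If there are no live objects, it is $0$. Otherwise, choose $l$ so that the largest live volume lies in $(n^{2l-2},n^{2l}]$. Only class $l+1$ is higher and non-empty, so class $l$ is served. Let $V'$ be the volume of its union. Its copy estimates $V'$ within $\eps V/3$ with probability at least $1-\delta/2$. The volumes of the live objects outside class $l$ sum to some $s\le n^{2l-3}\le V/n$. If $\eps\ge3/n$ or $s=0$, then $V-V'\le\eps V/3$ and we are done.

Otherwise we estimate $V-V'$ from scratch and add the result. In one trial we pick an object outside class $l$ with probability proportional to its volume and sample a point from it. The trial succeeds if the point lies in no object of class $l$ and in no live object inserted before the picked one. A trial takes time $O(n)$ and succeeds with probability $(V-V')/s$. By Hoeffding's inequality, $\lceil5\ln(4/\delta)/(\eps n)^2\rceil$ trials estimate this probability within $\eps n/3$, except with probability $\delta/2$. This estimates $V-V'$ within $\eps V/3$. The time is $O(n+k/n)=O(k)$, since $k\ge n^2/9$ in this case.
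\end{proof}

\subsection{Volume estimation via sampling}

A \emph{process} is a Poisson point process $\Pi$ of unit intensity on $\R^d\times(0,\infty)$. Its point $(x,h)$ has \emph{height} $h$, and it lies \emph{over} $U$ if $x\in U$. The gaps between consecutive heights over $U$ are independent exponential variables of rate $\vol(U)$. In particular, the $r$-th lowest height has mean $r/\vol(U)$. We also use the Mecke formula~\cite[Chapter~4]{LP17}: for measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int\E f(z,\Pi)\,dz .
\end{equation}
Our estimator is the usual one for sketches with exponential ranks~\cite{CK07}.

\begin{lemma}\label{lem:gamma}
Let $0<\vol(U)<\infty$ and $\eps\le\frac12$. If $\tau$ is the $r$-th lowest height over $U$, then $r/\tau\in(1\pm\eps)\vol(U)$ with probability at least $1-2\e^{-r\eps^2/9}$.
\end{lemma}

\begin{proof}
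The variable $Z=\tau\vol(U)/r$ is an average of $r$ independent standard exponential variables. The Chernoff bound for its tail beyond $z$, on either side of $1$, is $\e^{-r(z-1-\ln z)}$. We have $z-1-\ln z\ge(z-1)^2/4$ on $(0,2]$. The thresholds $z=1/(1\pm\eps)$ lie in this interval, at distance at least $2\eps/3$ from $1$.
\end{proof}

The next lemma generates the lowest point over a union. It uses the random probing of Karp, Luby, and Madras~\cite{KLM89}; see also~\cite{HM19} for sampling from unions.

\begin{lemma}\label{lem:draw}
Given $m\ge1$ objects with union $U$, we can generate in expected time $O(m)$ a uniform point $x\in U$ and an independent exponential variable $g$ of rate $\vol(U)$.
\end{lemma}

\begin{proof}
Let $M$ be the largest volume of an object. Start with $g=0$ and repeat the following round. Add an exponential variable of rate $mM$ to $g$. Pick a uniformly random object $X$, and end the round with probability $1-\vol(X)/M$. Otherwise sample $x\in X$, and test uniformly random objects until one contains $x$. If that object is $X$, return $(x,g)$.

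Let $n_x$ be the number of objects containing $x$. A round proposes $x$ with density $n_x/(mM)$. It then makes $m/n_x$ tests in expectation and accepts with probability $1/n_x$. So the output is uniform in $U$, and a round succeeds with probability $\vol(U)/(mM)$. Hence $g$ is a geometric sum of exponential variables, which is exponential with rate $\vol(U)$ and independent of $x$. A round takes expected time $O(1+\vol(U)/M)=O(\vol(U)/M)$. Wald's identity gives the total time $O(m)$.
\end{proof}

\section{Dynamic Algorithm}\label{sec:algo}

This section proves Theorem~\ref{thm:upper}. By Lemma~\ref{lem:range} we may assume that all volumes lie in $[1,n^4]$. Fix a sequence of $T\le n$ updates. \emph{Time $t$} refers to the situation after update $t$. An object inserted by update $t$ is stored in \emph{slot} $t$ of a growing array. If update $t$ is a deletion, slot $t$ stays empty.

\subsection{Preparations}

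We partition the slots by age, much as an exponential histogram does~\cite{DGIM02}.

\begin{definition}[block]
A \emph{dyadic interval} of \emph{level} $\ell(B)=i\ge0$ is a set of slots $B=(a-2^i,a]$, where $a$ is a positive multiple of $2^i$. It is \emph{ripe} at time $t$ if $t\ge a+2^i-1$. The \emph{blocks} at time $t$ are the maximal ripe dyadic intervals. For blocks $A,B$ we write $A\prec B$, and call $A$ \emph{older}, if its slots precede those of $B$.
\end{definition}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(i)] The blocks at time $t$ partition $[t]$. There are at most two of each level, and $A\prec B$ implies $\ell(A)\ge\ell(B)$.
\item[(ii)] The interval $(a-2^i,a]$ becomes a block at time $a+2^i-1$ and is not a block after time $a+3\cdot2^i-2$.
\item[(iii)] As long as $B$ is a block, the set of older blocks does not change.
\end{enumerate}
\end{lemma}

\begin{proof}
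Let $a_i(t)=2^i\max\{0,\lfloor(t+1)/2^i\rfloor-1\}$. The ripe intervals of level $i$ tile $(0,a_i(t)]$. We have $a_0(t)=t$ and $0\le a_i(t)-a_{i+1}(t)\le2\cdot2^i$. So the blocks of level $i$ tile $(a_{i+1}(t),a_i(t)]$, which proves (i).

The parent of $(a-2^i,a]$ ends at $a$ or at $a+2^i$. It ripens strictly later than its child, and by time $a+3\cdot2^i-1$. This proves (ii).

Finally, let $i=\ell(B)$ and suppose that an older block disappears at time $t$. Its parent has level at least $i+1$ and has just ripened, so $2^{i+1}$ divides $t+1$. Then $a_{i+1}(t)=t+1-2^{i+1}=a_i(t-1)$. Hence all previous blocks of level $i$ disappear at time $t$ too. This proves (iii).
\end{proof}

Let $U_B(t)$ be the union of the objects in the slots of $B$ that are live at time $t$. While $B$ is a block, this set can only shrink.

\subsection{The data structure}

Set $r:=\lceil9\eps^{-2}\ln(3/\delta)\rceil$ and $K:=11r$. Both are $O(k)$. Each block $B$ stores its number of live objects, a \emph{frontier} $F_B\ge0$, and a set $S_B$ of at most $K$ points $(x,h)$. Each point of $S_B$ has two counters. The counter \emph{own} is the number of live objects in $B$ that contain $x$. The counter \emph{young} is the number of live objects in slots after $B$ that contain $x$. Algorithm~\ref{alg:update} handles an update. A query returns the stored estimate, which is initially $0$.

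\begin{algorithm}[htb]
\caption{Update $t$, which inserts or deletes an object $X$}\label{alg:update}
record the update in the slot of $X$ and in the object count of its block, if any\;
test every stored point against $X$ and adjust its counters\;
remove all points whose own counter is $0$\;
compute the blocks at time $t$, and discard the data of former blocks\;
for each new block $B$, count its live objects and set $S_B:=\emptyset$, $F_B:=0$\;
$H:=\infty$\;
\ForEach{block $B$, from oldest to youngest}{
  \While{$B$ has a live object, $|S_B|<K$, and $2^{\ell(B)}F_B<H$}{
    \emph{draw} $(x,g)$ by applying Lemma~\ref{lem:draw} to the live objects of $B$\;
    $F_B:=F_B+g$\;
    add $(x,F_B)$ to $S_B$, and compute its counters by scanning $B$ and all later slots\;
  }
  \lIf{$|S_B|=K$}{$H:=\min\{H,\,2^{\ell(B)}F_B\}$}
}
let $\tau$ be the $r$-th lowest height among stored points whose young counter is $0$\;
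store the estimate $r/\tau$, or $0$ if there are fewer than $r$ such points\;
\end{algorithm}

For the analysis, give each block $B$ an independent process $\Pi_B$. Consider the run in which a draw for $B$ at time $t$ adds the lowest point of $\Pi_B$ that lies over $U_B(t)$ and has height greater than $F_B$. At every moment, this run depends on each $\Pi_B$ only through its points of height at most $F_B$. By the strong Markov property, the part of $\Pi_B$ above $F_B$ is a fresh Poisson process. So, given the past, each draw has the distribution in Lemma~\ref{lem:draw}. The states of this run therefore have the same joint distribution as those of the real run, and we analyze it instead.

Let $\kappa_B(t)$ be the $K$-th lowest height of $\Pi_B$ over $U_B(t)$, or $\infty$ if $B$ has no live object. Define the \emph{cap}
\[ C_B(t):=\min_{A\prec B}2^{\ell(A)-\ell(B)}\kappa_A(t), \]
which is $\infty$ for the oldest block.

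\begin{lemma}\label{lem:invariant}
When update $t$ reaches the while-loop for $B$, we have $H=2^{\ell(B)}C_B(t)$. After this loop, $S_B$ consists of all points of $\Pi_B$ over $U_B(t)$ of height at most $F_B$. If $B$ has a live object, then moreover $F_B\ge\min\{\kappa_B(t),C_B(t)\}$.
\end{lemma}

\begin{proof}
The description of $S_B$ holds for a new block, and it is preserved by draws and by removals. For the other claims we use induction from oldest to youngest. There are three cases at the end of the loop for $B$.
\begin{itemize}
\item If $|S_B|=K$, then no point has been removed since the last draw, so $F_B=\kappa_B(t)$.
\item If $|S_B|<K$ and $B$ has a live object, then $\kappa_B(t)>F_B\ge2^{-\ell(B)}H=C_B(t)$.
\item If $B$ has no live object, then $\kappa_B(t)=\infty$.
\end{itemize}
The bound on $F_B$ follows. In every case the next value of $H$ is $\min\{H,2^{\ell(B)}\kappa_B(t)\}$, as required.
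\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
At any fixed time, the stored estimate is a $(1\pm\eps)$-approximation to the union volume $V$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We omit the time from the notation. If $V=0$, nothing is stored and the estimate is exact. Otherwise let $R_B:=U_B\setminus\bigcup_{B'\succ B}U_{B'}$. These sets are not random, and they partition the union. Call a point of $\Pi_B$ \emph{visible} if it lies over $R_B$. The visible points of all blocks together form a unit-intensity Poisson process over the union. A stored point is visible exactly if its young counter is $0$.

Let $h^*:=2r/V$. Call a visible point \emph{missing} if it has height at most $h^*$ and is not stored. If $(x,h)\in\Pi_B$ is missing, Lemma~\ref{lem:invariant} gives a block $A\preceq B$ with $h>2^j\kappa_A$, where $j=\ell(A)-\ell(B)\ge0$. Then $\Pi_A$ has $K$ points over $U_A$ of height at most $2^{-j}h^*$, all different from $(x,h)$. For a fixed $A$, the probability that $\Pi_A$ has $K$ points in this region is at most
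\[ \frac{(2^{-j}h^*V)^K}{K!}\le2^{-j}\Bigl(\frac{2\e r}{K}\Bigr)^K\le2^{-j-K}. \]
There are at most two blocks $A$ for each $j$. By~\eqref{eq:mecke}, the expected number of missing points is at most
\[ \sum_Bh^*\vol(R_B)\cdot4\cdot2^{-K}=8r\,2^{-11r}\le\e^{-r}. \]

Let $\tau^*$ be the $r$-th lowest height among all visible points. By Lemma~\ref{lem:gamma}, with probability at least $1-2\e^{-r\eps^2/9}-\e^{-r}\ge1-\delta$ we have $r/\tau^*\in(1\pm\eps)V$ and no point is missing. In that case $\tau^*\le h^*$, and hence $\tau=\tau^*$.
\end{proof}

\subsection{Running time}

For a block $B$, let $s_B$ and $f_B$ be the first and last times in $[T]$ at which it is a block. Define the deterministic quantities
\[ v_B:=\vol(U_B(s_B)),\qquad w_B:=\max\Bigl\{1,\ \max_{A\preceq B}2^{\ell(B)-\ell(A)}\vol(U_A(f_B))\Bigr\}. \]
The first lemma says that $B$ pays only for the volume scales between $w_B$ and $v_B$.

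\begin{lemma}\label{lem:draws}
The expected number of draws for $B$ is at most $1+K(1+\ln^+(v_B/w_B))$.
\end{lemma}

\begin{proof}
Let $C^*:=C_B(f_B)$, which is independent of $\Pi_B$. By Lemma~\ref{lem:blocks}(iii), the older blocks stay the same during $[s_B,f_B]$. Their unions shrink, so $C_B(t)\le C^*$ throughout. A draw requires $F_B<C_B(t)$. Hence every drawn point, except possibly the last one, has height below $C^*$.

For $x\in U_B(s_B)$, let $t_x\le f_B$ be the last time with $x\in U_B(t_x)$, and put $v(x):=\vol(U_B(t_x))$. If $(x,h)$ is drawn at time $t$, then $t\le t_x$, and fewer than $K$ points over $U_B(t)\supseteq U_B(t_x)$ have height below $h$. By~\eqref{eq:mecke}, the expected number of draws is therefore at most
\[ 1+\int_{U_B(s_B)}\int_0^\infty\Pr\bigl[h<C^*,\ h\le\kappa_B(t_x)\bigr]\,dh\,dx
=1+\int_{U_B(s_B)}\E\min\{C^*,\kappa_B(t_x)\}\,dx. \]
We have $\E\kappa_B(t_x)=K/v(x)$ and $v(x)\ge\max\{1,\vol(U_B(f_B))\}$. For each $A\prec B$ we also have $\E C^*\le2^{\ell(A)-\ell(B)}K/\vol(U_A(f_B))$. So the last integrand is at most $K/\max\{v(x),w_B\}$.

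Since the sets $U_B(t)$ are nested, the set $\{x:v(x)\le y\}$ has volume at most $y$ for every $y$. Consequently the integral is at most
\[ \int_0^{v_B}\frac{K}{\max\{y,w_B\}}\,dy\le K\bigl(1+\ln^+(v_B/w_B)\bigr).\qedhere \]
\end{proof}

A single term $\ln^+(v_B/w_B)$ can be of order $\log n$. The next lemma bounds the sum over all levels by the same order per update.

\begin{lemma}\label{lem:telescope}
Summing over all blocks that occur up to time $T$,
\[ \sum_B2^{\ell(B)}\ln^+(v_B/w_B)=O(T\log n). \]
\end{lemma}

\begin{proof}
We have $v_B\le n^5$ and $w_B\ge1$, so level $0$ contributes at most $5T\ln n$. For a block $B=(a-2^i,a]$ with $i\ge1$, put
\[ J_B:=(a,a+2^{i-1}],\qquad\alpha_B:=2^{-i}v_B\le n^5,\qquad\beta_B:=2^{-i}w_B\ge1/n. \]
Note that $J_B\subseteq[T]$, because $s_B=a+2^i-1\le T$. We claim that
\begin{equation}\label{eq:order}
J_B\cap J_{B'}\ne\emptyset\ \text{ and }\ 1\le\ell(B')\le\ell(B)-2\quad\Longrightarrow\quad\alpha_B\le2\beta_{B'}.
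\end{equation}

Write $B'=(a'-2^{i'},a']$. The dyadic interval $(a',a'+2^{i'}]$ meets the longer dyadic interval $J_B$, so it is contained in $J_B$. Thus $a\le a'\le a+2^{i-1}-2^{i'}$. By Lemma~\ref{lem:blocks}(ii), the time $f:=f_{B'}$ satisfies
\[ a\le f\le a'+3\cdot2^{i'}-2\le a+2^i-2<s_B. \]
At time $f$, all slots of $B$ exist but $B$ is not ripe. So $B$ is a union of blocks $A$ of levels below $i$, with at most two per level. Each of them satisfies $A\preceq B'$, because $a\le a'$. Hence $\vol(U_A(f))\le2^{\ell(A)}\beta_{B'}$ by the definition of $w_{B'}$. Every object of $B$ that is live at time $s_B$ is also live at time $f$. Therefore $v_B\le2\sum_{j<i}2^j\beta_{B'}\le2^{i+1}\beta_{B'}$, which proves~\eqref{eq:order}.

Now fix $t\in[T]$. Each level has at most one block $B$ with $t\in J_B$. Associate with it the real interval $(\beta_B,\alpha_B/2)\subseteq[1/n,n^5]$, which may be empty. By~\eqref{eq:order}, the intervals from even levels are pairwise disjoint, and so are those from odd levels. Adding their logarithmic lengths gives
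\[ \sum_{B:\,t\in J_B}\ln^+(\alpha_B/\beta_B)\le2\cdot6\ln n+\log_2n\cdot\ln2=13\ln n. \]
Sum over $t$, and use $|J_B|=2^{\ell(B)-1}$ and $\alpha_B/\beta_B=v_B/w_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Correctness is Lemma~\ref{lem:correct}. There are $O(K\log n)$ stored points, so the space is $O(T+k\log n)$. Apart from draws and the creation of blocks, an update takes time $O(K\log n)$, using linear-time selection to find $\tau$.

Creating $B$ takes time $O(2^{\ell(B)})$. By Lemma~\ref{lem:blocks}(ii), at most $3\cdot2^{\ell(B)}$ slots follow $B$ while it is a block. So a draw for $B$, including its counters, takes expected time $O(2^{\ell(B)})$ given the past. Blocks of equal level are disjoint, which gives $\sum_B2^{\ell(B)}=O(T\log n)$. By Lemmas~\ref{lem:draws} and~\ref{lem:telescope}, the total expected time is
\[ O\Bigl(TK\log n+K\sum_B2^{\ell(B)}\bigl(1+\ln^+(v_B/w_B)\bigr)\Bigr)=O(Tk\log n). \]
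Lemma~\ref{lem:range} removes the restriction on volumes.
\end{proof}

\section{Lower Bound for Amortized Time}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We take two devices from the static lower bound~\cite{BLNRW25}: a large shared region that makes useful samples rare, and small pieces distributed at random among the objects. The change of measure in Lemma~\ref{lem:need} is of the kind used for bandit problems~\cite{KCG16}. The additional logarithm comes from Lemma~\ref{lem:hide}.

\subsection{Reduction to tokens}

We first make the coordinates of points useless. A \emph{profile} on $[m]$ assigns a rational mass $\mu_Y\ge0$ to each non-empty $Y\subseteq[m]$, such that $\sum_{Y\ni i}\mu_Y=1$ for all $i$. Objects $X_1,\dots,X_m$ \emph{realize} it if, for every $Y$, the points lying in exactly the objects indexed by $Y$ have volume $\mu_Y$.

A \emph{token algorithm} accesses a profile by two kinds of calls. Sampling from $i$ creates a new token with \emph{source} $i$ and a hidden type $Y\ni i$, chosen independently with probability $\mu_Y$. Testing a token against $i'$ reveals whether $i'$ belongs to its type. We may assume that no test is repeated and that no token is tested against its source.

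\begin{lemma}\label{lem:token}
Fix finitely many profiles on $[m]$ and numbers $q,\eta>0$. Each profile has a random realization by finite unions of intervals such that the following holds. Every algorithm that makes at most $q$ oracle calls can be simulated by a single token algorithm, using at most one call per oracle call. For each of the profiles and each operation sequence, the output distributions of the two algorithms have total variation distance at most $\eta$.
\end{lemma}

\begin{proof}
Choose a large $N$ such that all numbers $N\mu_Y$ are integers. Fix $M\gg N$ disjoint intervals of length $1/N$, called cells. Create $N\mu_Y$ pieces of each type $Y$, at most $mN$ in total, and place them in distinct uniformly random cells. Let $X_i$ be the union of the $N$ cells whose pieces have a type containing $i$.

The simulation answers volume calls with $1$. For a sample call it creates a token, assigns it a uniformly random cell that no earlier call has touched, and returns a uniform point of that cell. A membership call inside the cell of a token is answered by testing the token. Any other membership call is answered negatively.

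A real sample from $X_i$ picks one of its $N$ pieces uniformly, so its type has the same distribution as that of a token. Reveal the placement of the pieces only as needed. The two runs can then be coupled to agree until a piece is picked twice or a membership call finds a piece in an untouched cell. This has probability at most $q^2/N+qmN/(M-q)$, which is at most $\eta$ for large $N$ and $M$.
\end{proof}

\subsection{The hard distribution}

Let $c\le\frac1{40}$ be a small positive constant, chosen at the end. Let $L$ be the largest integer $L\ge2$ such that
\begin{equation}\label{eq:L}
\lfloor n/(4L)\rfloor\ge(2/c)\,16^LL^3k,
\end{equation}
and let $L=1$ if there is none. Then $L=\Theta(\log(2+n/k))$. Put
\[ b:=\lfloor n/(4L)\rfloor\ge4,\qquad m:=2Lb,\qquad q:=c\,bL^2k. \]
Let $p_0:=0$ and $p_j:=4^j/b$ for $j\in[L]$. Note that $p:=p_L\le1$.

Choose a uniformly random \emph{labelling} $\sigma:[m]\to\{0,\dots,L\}$ whose groups $G_j:=\sigma^{-1}(j)$ have sizes $|G_0|=Lb$ and $|G_1|=\dots=|G_L|=b$. For rational parameters $\theta_1,\dots,\theta_L\in[\frac14,\frac12]$, the profile is the sum of two parts.
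\begin{itemize}
\item The \emph{shared part} gives each $Y$ the mass $\prod_{i\in Y}(1-p_{\sigma(i)})\prod_{i\notin Y}p_{\sigma(i)}$.
\item For each $j\in[L]$, the \emph{private part} gives mass $(1-\theta_j)p_j$ to each singleton in $G_j$, and mass $\theta_jp_j/(b-1)$ to each pair in $G_j$.
\end{itemize}
Thus a token sampled from $i\in G_j$ is private with probability $p_j$. A private token has a \emph{partner} with probability $\theta_j$. The partner is uniform in $G_j\setminus\{i\}$, and the token belongs only to its source and its partner, if any. A shared token belongs to each $i'\ne i$ independently with probability $1-p_{\sigma(i')}$.

The sequence first inserts objects $1,\dots,m$. Then, for $j=L,\dots,1$, it asks a query, called \emph{query $j$}, and deletes the members of $G_j$ in increasing order. This makes $3Lb+L\le n$ operations. The group $G_0$ covers the whole shared part, so the volume at query $j$ is
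\[ 1+\sum_{l=1}^j4^l(1-\theta_l/2). \]

Let $\Pr_0$ be the distribution with all $\theta_l=\frac12$, and let $\E_0$ be its expectation. Under $\Pr_0$ the volume at query $j$ is $4^j$. Fix a rational $\xi\in[5\eps,6\eps]$, and obtain $\Pr_j$ from $\Pr_0$ by changing $\theta_j$ to $\frac12-\xi$. Under $\Pr_j$ the volume at query $j$ is $4^j(1+\xi/2)$. Since $(1-\eps)(1+\xi/2)>1+\eps$, no answer is correct in both cases.

Suppose for contradiction that some $(\eps,\delta)$-algorithm makes at most $q/20$ oracle calls in expectation on every realization of these sequences. Stop it before it exceeds $q$ calls, and apply Lemma~\ref{lem:token} with $\eta=\delta/20$. From now on we study the resulting token algorithm.

Implement a sample from $i$, or a test of a shared token against $i$, with a fresh uniform $u\in[0,1]$. The sample is private, or the test negative, exactly if $u<p_{\sigma(i)}$. Call it \emph{rare} if $u<p$. An object becomes \emph{exposed} when it receives a rare call or is found to be the partner of a private token. In addition, all of $G_j$ becomes exposed just after query $j$ is answered. The \emph{transcript} records the algorithm's coins, its calls and their outcomes, which calls are rare, which tokens are private, and the labels of exposed objects.

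If $L\ge2$, we also stop the run immediately after rare call number $\rho:=\lceil20pq\rceil$. The expected number of rare calls is at most $pq$, so this happens with probability at most $\frac1{20}$. We have $\rho\le4^LL^2k$, and so~\eqref{eq:L} gives
\begin{equation}\label{eq:rho}
\rho\le b-1\qquad\text{and}\qquad2\rho^2\le q/L.
\end{equation}

\subsection{Counting useful tests}

A test is \emph{useful for $j$} if it is made before query $j$ is answered, and it tests a private token with source in $G_j$ against a member of $G_j$. Let $N_j$ be the number of such tests.

\begin{lemma}\label{lem:need}
There is an absolute constant $c_1>0$, independent of $c$, such that $\E_0N_j\ge c_1bk$ for all $j\in[L]$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that query $j$ is answered before the run is stopped, and that the answer is at most $(1+\eps)4^j$. Accounting for the two stopping rules and the simulation,
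\[ \Pr_0[\mathcal E]\ge1-\delta-\tfrac1{20}-\tfrac1{20}-\eta\ge0.55,\qquad\Pr_j[\mathcal E]\le1.05\,\delta\le0.35. \]
Consider the pair consisting of $\sigma$ and the transcript up to this answer or an earlier stop. Let $D$ be the Kullback--Leibler divergence $D(\Pr_0\,\|\,\Pr_j)$ for this pair. Pinsker's inequality gives $D\ge0.08$. Data processing, applied to $\mathcal E$, gives $D\ge0.55\ln(1/(1.05\,\delta))-\ln2$. Together these give $D=\Omega(\ln(1/\delta))$.

We bound $D$ from above by the chain rule. Given $\sigma$ and the past, every step has the same distribution under $\Pr_0$ and $\Pr_j$, except for a test that is useful for $j$ and whose token has no known partner. If this token has already failed $s\le b-2$ tests in $G_j$, then the new test succeeds with probability
\[ \pi(\theta_j),\qquad\text{where }\pi(\theta):=\frac{\theta}{b-1-\theta s}. \]
For $\theta\in[\frac14,\frac12]$ we have $\frac1{4(b-1)}\le\pi(\theta)\le\frac12$ and $0\le\pi'(\theta)\le\frac4{b-1}$. The divergence between Bernoulli variables with means $\pi_0,\pi_1$ is at most $(\pi_0-\pi_1)^2/(\pi_1(1-\pi_1))$. So the test contributes at most $128\xi^2/(b-1)$. Hence $D\le O(\eps^2/b)\cdot\E_0N_j$, and the lemma follows.
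\end{proof}

\begin{lemma}\label{lem:hide}
We have $\sum_{j=1}^L\E_0N_j\le7q/L$.
\end{lemma}

\begin{proof}
This is trivial for $L=1$, so let $L\ge2$. There are at most $\rho$ private tokens, and at most $2\rho$ objects are exposed by calls. Tests useful for $j$ precede the exposure of the whole group $G_j$. So at most $2\rho^2\le q/L$ useful tests are made against objects that are already exposed.

To handle the other tests, fix a prefix of the transcript and consider its likelihood under $\Pr_0$ as a function of $\sigma$. It is zero unless $\sigma$ agrees with the exposed labels. For the labellings that do agree, it is a product of the following factors.
\begin{itemize}
\item A sample, or a test of a shared token, contributes $1-p$ if it is not rare. If it is rare, it contributes a factor determined by an exposed label.
\item The tests of a private token whose partner has been found together contribute $\frac1{2(b-1)}$.
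\item The tests of any other private token together contribute $1-\frac{s}{2(b-1)}\ge\frac12$, where $s$ is the number of tested objects in the group of its source.
\end{itemize}
Only factors of the last kind depend on unexposed labels. Swapping the labels of two unexposed objects changes each such $s$ by at most one. By~\eqref{eq:rho}, the swap changes the likelihood by a factor of at most $(1+\frac1{b-1})^\rho\le\e$. The prior on $\sigma$ is uniform. So for unexposed $i,i'$ and $j\in[L]$,
\[ \Pr_0[\sigma(i)=j\mid\text{prefix}]\le\e\cdot\Pr_0[\sigma(i')=j\mid\text{prefix}]. \]
At least $|G_0|-\rho\ge Lb/2$ objects are unexposed, and at most $b$ of them have label $j$. Averaging over $i'$ bounds the left side by $2\e/L<6/L$. Hence each test against an unexposed object is useful with conditional probability at most $6/L$. There are at most $q$ tests, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
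Lemmas~\ref{lem:need} and~\ref{lem:hide} give $c_1bLk\le7q/L=7c\,bLk$. This is false for $c<c_1/7$. Hence on some realization the algorithm makes more than $q/20=\Omega(nkL)$ oracle calls in expectation.
\end{proof}

\section{Lower Bound for Worst-Case Time}\label{sec:worst}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Suppose that every operation of every sequence makes at most $Q$ oracle calls in expectation, where $Q\ge1$ is an integer. Put
\[ C:=10^8,\qquad g:=CQ,\qquad b:=2CQ^2,\qquad m:=CgbQ=2C^3Q^4. \]
We derive a contradiction from $2m\le n$. This proves $Q=\Omega(n^{1/4})$.

Assign the \emph{roles} $(j,s)\in[g]\times[b]$ to distinct uniformly random objects among $[m]$. The objects with roles $(j,\cdot)$ form group $j$, and those with roles $(j,2s-1)$ and $(j,2s)$ are \emph{twins}. Objects with a role have private mass $p:=1/b$, and the others have private mass $0$. Define the shared part from these masses as in Section~\ref{sec:lower}. Choose $J\in[g]$ uniformly and independently. Under $\Pr_0$, all private mass is placed on singletons. Under $\Pr_1$ the same holds outside group $J$, while each pair of twins in group $J$ has one common private part of mass $p$.

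Insert all $m$ objects, delete all groups except group $J$, and ask a query. The volume is $2$ under $\Pr_0$ and $\frac32$ under $\Pr_1$.

Stop the algorithm before it exceeds $q_1:=50mQ$ calls during the insertions, or $q_2:=50gbQ$ calls afterwards. Apply Lemma~\ref{lem:token} with $\eta=\frac1{100}$. Define rare calls as before, and also stop after $\rho:=2000mQ/b\ge20p(q_1+q_2)$ of them. The probability of an answer of at least $1.8$ is at least $\frac23-\frac2{50}-\frac1{20}-\eta$ under $\Pr_0$, and at most $\frac13+\eta$ under $\Pr_1$. These bounds differ by more than $\frac15$. The two runs can be coupled to agree until a \emph{collision}, meaning that a private token from group $J$ is tested against the twin of its source. So under $\Pr_0$ a collision has probability more than $\frac15$.

We now bound this probability from above. Expose the role of an object, or its lack of one, when it receives a rare call. After the insertions, expose all roles outside group $J$. Under $\Pr_0$ all tests of private tokens are negative. Hence, given $J$ and the transcript, the unexposed roles are uniformly distributed among the unexposed objects. There are at least $m-gb-\rho\ge m/2$ such objects.

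First consider collisions in which the twin is unexposed. Each test of a private token from group $J$ produces one with conditional probability at most $2/m$. The insertion phase is independent of $J$, so the expected number of these tests is at most $q_1/g+q_2$. The total probability is at most $(2/m)(q_1/g+q_2)=200/C$.

In any other collision, both twins have been exposed by rare calls. An object newly exposed in this way lies in group $J$ with conditional probability at most $2b/m$. Each later one is its twin with conditional probability at most $2/m$. The total probability is at most $\binom\rho2\cdot4b/m^2\le4\cdot10^6/C$.

The two bounds sum to less than $\frac15$, which is the desired contradiction.
\end{proof}

\end{document}
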